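\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{setting}[thm]{Setting}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cl}{\overline}
\newcommand{\eb}{\overline e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[Integral closures are contracted from a free module]{Integral closures of powers are contracted from a free module, and universal bounds for Hilbert coefficients}
\author{Claude}
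\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification:} Primary 13H15, 13B22; Secondary 13D40, 13H10.}

\begin{abstract}
A reduced, finite, torsion-free algebra $A$ over a complete regular local ring $(P,\n)$ is shown to lie in a free $P$-module $F$ of the same rank, in such a way that $\cl{\n^nA}=\n^nF\cap A$ for all $n$. A Macaulay type theorem for normal Hilbert functions follows. For rings containing a field, we deduce that the Hilbert coefficients of ideals with a common integral closure are bounded by their normal Hilbert coefficients, independently of the ring.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how far the integral closure of an ideal controls its Hilbert coefficients. We need some notation before we can formulate the question.

Let $(A,\m)$ be a Noetherian local ring of dimension $d>0$ and let $I$ be an $\m$-primary ideal. A bar denotes integral closure, and $\ell$ denotes length. If the completion $\widehat A$ is reduced, there are integers $e_i(I)$ and $\eb_i(I)$ such that
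\begin{align*}
\ell(A/I^{n+1})&=\sum_{i=0}^d(-1)^ie_i(I)\binom{n+d-i}{d-i},\\
\ell(A/\cl{I^{n+1}})&=\sum_{i=0}^d(-1)^i\eb_i(I)\binom{n+d-i}{d-i}
\end{align*}
for $n\gg0$. They are the Hilbert coefficients and the normal Hilbert coefficients of $I$. The latter depend only on $\cl I$, and $e_0(I)=\eb_0(I)$.

Vasconcelos \cite{V} showed that
$$\Lambda(I)=\{e_1(Q)\mid Q \text{ is a parameter ideal with } \cl Q=\cl I\}$$
is finite, and asked whether it consists of one element. Ghezzi, Goto, Hong, Ozeki, Phuong, and Vasconcelos \cite{G2} gave counterexamples, so $\cl Q$ does not determine the Chern number $e_1(Q)$. Estimates for $e_1(Q)$ can be given in terms of local cohomology or homological degrees (see \cite{V}), but these already measure how far $A$ is from being Cohen-Macaulay. What remains of the question is the following.

\begin{prob}\label{prob}
Can the Hilbert coefficients of all ideals with integral closure $\cl I$ be bounded in terms of the numbers $\eb_i(I)$, by a bound which does not depend on $A$?
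\end{prob}

We answer this affirmatively for rings containing a field whose completion is reduced and equidimensional. The answer comes from the next theorem, which is our main result. It holds in every characteristic and is proved in Section 2.

\begin{thm}\label{main}
Let $(P,\n)$ be a complete regular local ring of positive dimension. Let $A$ be a reduced $P$-algebra which is finitely generated and torsion-free of rank $e>0$ as a $P$-module. Then $A$ can be embedded as a $P$-submodule of $F=P^e$ so that
$$\cl{\n^nA}=\n^nF\cap A\quad\text{for all } n\ge0.$$
\end{thm}

Since $1\notin\n F$, the ring $P$ splits off from $A$. Thus Theorem \ref{main} refines the direct summand theorem, and its proof uses big Cohen-Macaulay algebras \cite{An,HH}. It may also be viewed as a local counterpart of the global generation which Lazarsfeld \cite{L} found for branched coverings of complex projective space.

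It is essential that $F$ and $A$ have the same rank. The module $C=F/A$ then has smaller dimension than $A$, and the normal Hilbert function of $A$ can be read from the \emph{ordinary} Hilbert function of $C$. Section 3 develops this correspondence. For rings containing a field it recovers the inequality $\eb_1(I)\ge0$ of Goto, Hong, and Mandal \cite{GHM}, the theorem of Ma and Quy \cite{MQ} on the vanishing of $\eb_1(I)$, and inequalities of Itoh \cite{I}. It also gives the following description of normal Hilbert functions, with no restriction on the characteristic.

\begin{thm}\label{mac}
Assume that $\widehat A$ is reduced and equidimensional. Put $e=e_0(I)$ and $B=k[T_1,\dots,T_d]$, where $k=A/\m$. Then there are nonzero monomial ideals $\fa_1,\dots,\fa_e$ of $B$, exactly $\ell(A/\cl I)$ of them equal to $B$, such that
$$\ell(\cl{I^n}/\cl{I^{n+1}})=\sum_{i=1}^e\dim_k[\fa_i]_n\quad\text{for all } n\ge 0.$$
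Conversely, every sum of this form in which exactly one ideal equals $B$ occurs for such a ring $A$, with $I=\m$.
\end{thm}

In Section 4 we return to $\Lambda(I)$. The bound we obtain is free even of the dimension, and it applies to all excellent normal local rings containing a field.

\begin{thm}\label{var}
Assume that $A$ contains a field and that $\widehat A$ is reduced and satisfies Serre's condition $(S_2)$. Put $\mu=e_0(I)-\ell(A/\cl I)$.
\begin{enumerate}
\item Every ideal $J$ with $\cl J=\cl I$ satisfies
$$-(\mu-1)\,\eb_1(I)\le e_1(J)\le\eb_1(I).$$
In particular, $\sharp\Lambda(I)\le(e_0(I)-2)\,\eb_1(I)$ if $A$ is not Cohen-Macaulay.
\item For all $n\ge0$,
$$0\le e_0(I)\binom{n+d}{d}-\ell(A/\cl{I^{n+1}})\le\mu\,\eb_1(I)\binom{n+d-1}{d-1}.$$
\end{enumerate}
\end{thm}

The closest earlier result is \cite{MQ}, which proves the left inequality in (2) and shows, also by means of big Cohen-Macaulay algebras, that $\eb_1(Q)=0$ forces such a ring to be regular. The lower bound in (1) is a quantitative form of its Cohen-Macaulay part. Assertion (2) is a local analogue of the Riemann--Roch type inequalities of Koll\'ar and Matsusaka \cite{KM}.

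Section 5 treats all the Hilbert coefficients together and completes the answer to Problem \ref{prob}.

\begin{thm}\label{fin}
Fix integers $d\ge t\ge1$ and $\xi\ge1$, and put $m=(\xi+1)^{2\cdot d!}$. Consider all pairs $(A,I)$ such that $A$ contains a field, $\widehat A$ is reduced and equidimensional, $\dim A=d$, $\depth A\ge t$, and
$$|\eb_i(I)|\le\xi\quad\text{for } 0\le i\le d-t+1.$$
Then the following hold.
\begin{enumerate}
\item $\cl{I^{n+1}}=I\,\cl{I^n}$ for all $n\ge m$.
\item The embedding dimension of $A$ is less than $d+\xi\binom{m+d}{d}$.
\item Only finitely many functions $n\mapsto\ell(A/I^{n+1})$ and $n\mapsto\ell(A/\cl{I^{n+1}})$ arise from these pairs.
\end{enumerate}
\end{thm}

For Cohen-Macaulay rings, finiteness of Hilbert functions goes back to Srinivas and Trivedi \cite{ST}. Dung and Hoa \cite{DH} treat arbitrary good filtrations, but their bounds involve the reduction number of the filtration. For $\{\cl{I^n}\}$ that number is itself unknown (compare \cite{PUVV}). We apply their theorem to the adic filtration of $C$, for which it is zero.

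The examples in Section 6 show that $(S_2)$ is needed in Theorem \ref{var}, that its lower bound cannot be improved by more than a factor of two, and that no coefficient can be left out at the top of the range in Theorem \ref{fin}. We do not know whether these two theorems hold in mixed characteristic, where a parameter ideal need not come from a regular subring.

\section{Linear forms which detect integral closure}

Throughout this section $(P,\n,k)$ is a complete regular local ring with regular system of parameters $x_1,\dots,x_d$, where $d>0$. Let $K$ be its field of fractions, $v$ the $\n$-adic order valuation, and $V$ the valuation ring of $v$. Thus $x=x_1$ generates the maximal ideal of $V$, and $x^nV\cap P=\n^n$.

Until the proof of Theorem \ref{main}, let $A\supseteq P$ be a module-finite \emph{domain} of rank $e$, with field of fractions $L$. If $0\ne z\in L$ has minimal polynomial $X^r+c_1X^{r-1}+\dots+c_r$ over $K$, we put
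$$w(z)=\min_{1\le i\le r}v(c_i)/i,$$
and we put $w(0)=\infty$. Let $N=e!$, so that $Nw(z)\in\mathbb Z$ for $z\neq0$. If $\nu$ extends $v$ to an algebraically closed field $\Omega\supseteq K$, the Newton polygon gives
\begin{equation}\label{newton}
w(z)=\min_\sigma\nu(\sigma(z)),
\end{equation}
where $\sigma$ runs over the $K$-embeddings of $L$ in $\Omega$. Hence $w(cz)=v(c)+w(z)$ for $c\in K$, and $W=\{z\in L\mid w(z)\ge0\}$ is a $V$-algebra containing $A$. Moreover,
\begin{equation}\label{closure}
\cl{\n^nA}=\{a\in A\mid w(a)\ge n\}=x^nW\cap A.
\end{equation}
Indeed, the minimal polynomial of $a\in A$ has coefficients in $P$, and it is an equation of integral dependence over $\n^nA$ when $w(a)\ge n$. The opposite inclusion follows from \eqref{newton}.

We want to compute the integer part of $w$ by $P$-linear forms on $A$. The next lemma is our source of linear forms.

\begin{lem}\label{bcm}
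Let $R$ be a complete regular local ring, $S\supseteq R$ a module-finite domain, and $\fa$ an ideal of $R$ primary to the maximal ideal. If $s\in S\setminus\cl{\fa S}$, then $\psi(s)\notin\fa$ for some $\psi\in\Hom_R(S,R)$.
\end{lem}

\begin{proof}
The complete local domain $S$ has a balanced big Cohen-Macaulay algebra $\mathcal B$ \cite{An,HH}, which can be chosen so that $\mathfrak b\mathcal B$ contracts into $\cl{\mathfrak b}$ for every ideal $\mathfrak b$ of $S$ \cite[Lemma 2.1]{MQ}. Thus $s\notin\fa\mathcal B$. Since $R$ is regular, $\mathcal B$ is flat over $R$ \cite[6.7]{HH}. Therefore $\mathcal B/\fa^j\mathcal B$ is free over the Artinian local ring $R/\fa^j$ for each $j\ge1$.

Choose an $R$-linear map $\theta_1:\mathcal B\to R/\fa$ with $\theta_1(s)\ne0$. By freeness it lifts successively to maps $\theta_j:\mathcal B\to R/\fa^j$. Their limit is a map $\mathcal B\to R$, and we restrict it to $S$.
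\end{proof}

Applied to $P\subseteq A$, the lemma gives a form which has small order on one chosen element, but it says nothing about the other elements. To control them all, we apply it over a ring of dimension $d+1$. Let $u$ be an indeterminate, put $T_i=x_iu^{-N}$, and let
$$R_0=P[u,T_1,\dots,T_d]=\bigoplus_{j\in\mathbb Z}\n^{\lceil -j/N\rceil}u^j\subseteq P[u,u^{-1}],$$
where $\n^i=P$ for $i\le0$. Let $R$ be the completion of $R_0$ at $\mathfrak M=(u,T_1,\dots,T_d)$.

\begin{lem}\label{rees}
The ring $R$ is a complete regular local ring with $R/uR=k[[T_1,\dots,T_d]]$, and its $u$-adic valuation restricts to $Nv$ on $P$. For each $j\in\mathbb Z$, taking the coefficient of $u^j$ extends to a $P$-linear map $\pi_j:R\to P$. For $z\in R$ and integers $h,i\ge0$ we have the following.
\begin{enumerate}
\item $v(\pi_j(z))\ge-j/N$.
\item $\pi_j(u^hz)=\pi_{j-h}(z)$.
\item The part of degree $i$ of $z\bmod uR$ is the class of $\pi_{-Ni}(z)$ in $\n^i/\n^{i+1}$.
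\end{enumerate}
\end{lem}

\begin{proof}
The nonzero graded pieces of $R_0/uR_0$ are $(\n^i/\n^{i+1})u^{-Ni}$ for $i\ge0$. Hence $R_0/uR_0=\gr_\n(P)=k[T_1,\dots,T_d]$, and $R$ is regular with the stated quotient. If $c\in P$ has order $i$, then $c=u^{Ni}\cdot cu^{-Ni}$, and the second factor is nonzero modulo $u$. This gives the assertion on valuations.

The ideal $\mathfrak M^r$ is spanned over $P$ by the monomials $u^hT^\alpha$ with $h+|\alpha|\ge r$. Such a monomial is killed by $\pi_j$ unless $h-N|\alpha|=j$, and in that case its image $x^\alpha$ has order at least $(r-j)/(N+1)$. So $\pi_j$ is continuous, and it extends to $R$ because $P$ is complete. Assertions (1)--(3) are clear on $R_0$ and pass to $R$ by continuity.
\end{proof}

Let $\mathcal H$ be the set of all $\varphi\in\Hom_P(A,P)$ such that
$$v(\varphi(b))\ge\lfloor w(b)\rfloor\quad\text{for all } 0\ne b\in A.$$
The heart of the matter is the following.

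\begin{prop}\label{key}
For every $0\ne a\in A$ there exists $\varphi\in\mathcal H$ with $v(\varphi(a))=\lfloor w(a)\rfloor$.
\end{prop}

\begin{proof}
Put $\beta=w(a)$ and $n=\lfloor\beta\rfloor$. Let $\Omega$ be an algebraic closure of the field of fractions $K'$ of $R$. Divide the $u$-adic valuation by $N$ and extend it to a valuation $\nu$ of $\Omega$. Then $\nu$ extends $v$, so by \eqref{newton} we may embed $L$ in $\Omega$ over $K$ in such a way that $\nu(a)=\beta$. Let $S$ be the integral closure of $R$ in $LK'$. It contains $A$, and it is module-finite over $R$ because $R$ is complete.

Let $0\ne b\in A$ have minimal polynomial $X^r+c_1X^{r-1}+\dots+c_r$, and put $b'=bu^{-Nw(b)}$. Then
\begin{equation}\label{scaled}
b'^{\,r}+c_1'b'^{\,r-1}+\dots+c_r'=0,\qquad c_i'=c_iu^{-Niw(b)}.
\end{equation}
Since $v(c_i)\ge iw(b)$, all the $c_i'$ lie in $R$, and so $b'\in S$. Modulo $u$, each $c_i'$ is either zero or a form of degree $iw(b)$.

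We claim that $a'\notin\cl{\fa S}$, where $\fa=(u)+(T_1,\dots,T_d)^{n+1}$. The prime ideal $\q=\{z\in S\mid\nu(z)>0\}$ lies over $uR$, and $a'\notin\q$. Extend the order valuation of $k[[T_1,\dots,T_d]]$ to a valuation $\rho$ of the field of fractions of $S/\q$. It is nonnegative on $S/\q$, and $\gamma=\rho(a'\bmod\q)$ is finite. Read \eqref{scaled} for $b=a$ modulo $\q$, with $c_0'=1$. Its $i$-th term, when nonzero, has value $i\beta+(r-i)\gamma$. Two nonzero terms must have the same value, and this forces $\gamma=\beta$. As $\rho$ is at least $n+1>\beta$ on $\fa(S/\q)$, the claim follows.

Lemma \ref{bcm} now provides $\psi\in\Hom_R(S,R)$ with $\psi(a')\notin\fa$. By Lemma \ref{rees} (3) there is an integer $0\le i\le n$ such that $v(\pi_{-Ni}(\psi(a')))=i$. Define a $P$-linear map $\varphi:A\to P$ by
$$\varphi(b)=x^{n-i}\,\pi_{N(\beta-i)}(\psi(b)).$$
For $b\ne0$ we have $\psi(b)=u^{Nw(b)}\psi(b')$, so Lemma \ref{rees} (2) gives
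$$\varphi(b)=x^{n-i}\,\pi_{N(\beta-i-w(b))}(\psi(b')).$$
Taking $b=a$, we find $v(\varphi(a))=n$. For arbitrary $b\neq 0$, Lemma \ref{rees} (1) yields
$$v(\varphi(b))\ge w(b)-(\beta-n)>w(b)-1.$$
The left side is an integer or $\infty$, so it is at least $\lfloor w(b)\rfloor$. Thus $\varphi\in\mathcal H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $A$ is a domain, and extend the members of $\mathcal H$ to $K$-linear forms on $L$. Every element of $L$ can be written as $b/c$ with $b\in A$ and $c\in P$, and $v(c)$ is an integer. Proposition \ref{key} therefore shows that
\begin{equation}\label{floor}
\lfloor w(z)\rfloor=\min_{\varphi\in\mathcal H}v(\varphi(z))\quad\text{for all } 0\ne z\in L.
\end{equation}
In particular $\mathcal H$ spans $\Hom_K(L,K)$, and its members map $W$ into $V$. So $W$ embeds in $V^e$, and since it spans $L$ it is free of rank $e$.

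By \eqref{floor}, the linear forms which $\mathcal H$ induces on the $V/xV$-vector space $W/xW$ have no common zero other than $0$. Choose $\varphi_1,\dots,\varphi_e\in\mathcal H$ inducing a basis of the dual space. By Nakayama's lemma, $\Phi=(\varphi_1,\dots,\varphi_e)$ is an isomorphism $W\to V^e$. It maps $A$ into $F=P^e$. For $a\in A$, equality \eqref{closure} shows that $a\in\cl{\n^nA}$ if and only if $\Phi(a)\in x^nV^e\cap F=\n^nF$.

In general, each minimal prime $\p$ of $A$ meets $P$ in zero, because $A$ is torsion-free. Since $A$ is reduced, it embeds in $\prod_\p A/\p$, and the ranks of the factors add up to $e$. Integral dependence over an ideal can be tested modulo the minimal primes \cite[Proposition 1.1.5]{HS}. Hence the direct sum of the free modules obtained for the domains $A/\p$ has the required property.
\end{proof}

\section{The structure of normal Hilbert functions}

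Assume that $\widehat A$ is reduced and equidimensional. Replacing $A$ by the completion of $\widehat A[X]_{\m\widehat A[X]}$ preserves these properties, the depth, the embedding dimension, and condition $(S_2)$ for the completion. The extension is faithfully flat and preserves colengths and integral closures of $\m$-primary ideals \cite[Lemmas 8.4.2 and 9.1.1]{HS}. In proving Theorems \ref{mac}, \ref{var}, and \ref{fin} we may therefore assume that $A$ is complete with infinite residue field. Each $\m$-primary ideal then has a reduction which is a parameter ideal. When $A$ contains a field, we are led to the following situation.

\begin{setting}\label{set}
The ring $A$ is complete, reduced, and equidimensional, with coefficient field $k$. The ideal $Q=(x_1,\dots,x_d)$ is a parameter ideal, and $P=k[[x_1,\dots,x_d]]\subseteq A$ has maximal ideal $\n$. Then $A$ is a torsion-free $P$-module of rank $e=e_0(Q)$. We choose $A\subseteq F=P^e$ as in Theorem \ref{main}, and put
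$$C=F/A,\qquad B=\gr_\n(P),\qquad \cl G=\bigoplus_{n\ge0}\cl{Q^n}/\cl{Q^{n+1}}.$$
\end{setting}

We write $e_j(C)$ for the Hilbert coefficients of $C$ with respect to $\n$.

\begin{prop}\label{dict}
In Setting \ref{set} the following hold.
\begin{enumerate}
\item There is an exact sequence $0\to\cl G\to B^e\to\gr_\n(C)\to0$ of graded $B$-modules. Hence, for all $n\ge0$,
$$\ell(A/\cl{Q^{n+1}})=e\binom{n+d}{d}-\ell(C/\n^{n+1}C).$$
\item $C$ is minimally generated by $e-\ell(A/\cl Q)$ elements.
\item Suppose that $C\ne0$ and put $s=\dim C$. Then $s<d$ and $\depth C\ge\depth A-1$. Moreover $\eb_i(Q)=0$ for $0<i<d-s$, and
$$\eb_{d-s+j}(Q)=(-1)^{d-s+1}e_j(C)\quad\text{for } 0\le j\le s.$$
\item If $A$ satisfies $(S_2)$, then $\Delta C=0$ for some $\Delta\in P$ of order $\eb_1(Q)$.
\end{enumerate}
\end{prop}

\begin{proof}
The $\n$-adic filtration of $F$ induces $\{\cl{Q^n}\}$ on $A$ and the $\n$-adic filtration on $C$. This proves (1), and (2) is the case $n=0$. As $A$ and $F$ have the same rank, $C$ is a torsion module. The rest of (3) follows from the depth lemma and (1).

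For (4) we may assume that $C\neq0$. Let $\p\subset P$ be a prime of height at least two. The primes of $A$ over $\p$ have the same height as $\p$, so $\depth_{P_\p}A_\p\ge2$. Hence $\p$ is not associated to $C$. The associated primes of $C$ are therefore principal, say $(p_1),\dots,(p_r)$. Put $l_i=\ell(C_{(p_i)})$ and $\Delta=\prod_ip_i^{l_i}$. Since $C$ embeds in $\bigoplus_iC_{(p_i)}$, it is killed by $\Delta$. By the associativity formula and (3), the order of $\Delta$ is $e_0(C)=\eb_1(Q)$.
\end{proof}

\begin{rem}
Several known theorems can be read off from Proposition \ref{dict}, for rings containing a field. First, $\eb_1(Q)$ is either zero or the multiplicity of $C$, so it is nonnegative \cite{GHM}. If $A$ satisfies $(S_2)$ and $\eb_1(Q)=0$, then $\Delta$ is a unit and $C=0$. Thus $\cl Q=Q$, and $A$ is regular by Goto's theorem \cite{Go}. This is the main result of \cite{MQ}.

Suppose next that $A$ is Cohen-Macaulay and $C\ne0$. Then $C$ is a maximal Cohen-Macaulay module over the hypersurface $P/(\Delta)$, and
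$$\ell(\cl{Q^n}/Q^n)=\ell(C/\n^nC),\qquad \eb_{j+1}(Q)=e_j(C).$$
The inequalities $e_1(C)\ge e_0(C)-\ell(C/\n C)$ and $e_2(C)\ge0$ of Northcott and Narita (see \cite{F} for modules) become, for $d\ge2$ and $d\ge3$ respectively, Itoh's inequalities \cite{I}
$$\eb_2(Q)\ge\eb_1(Q)-e_0(Q)+\ell(A/\cl Q),\qquad \eb_3(Q)\ge0.$$
This explains why positivity lasts one step longer for normal Hilbert coefficients than for ordinary ones.
\end{rem}

To reach rings which contain no field, we shall pass to a graded ring and use the following observation.

\begin{lem}\label{graded}
Let $G$ be a reduced ring graded by $\frac1N\mathbb Z_{\ge0}$, with $G_0=k$ a field. Suppose that $G$ is module-finite over the $k$-subalgebra generated by elements $T_1,\dots,T_d$ of degree $1$. In the completion $\widehat G$ at the graded maximal ideal, the integral closure of $(T_1,\dots,T_d)^n$ is $\widehat G_{\ge n}$ for all $n\ge0$.
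\end{lem}

\begin{proof}
Put $\mathfrak t=(T_1,\dots,T_d)\widehat G$. There is an integer $c$ such that $\widehat G_{\ge j}\subseteq\mathfrak t^{j-c}$ for all integers $j\ge c$. If $n>0$ and $g\in\widehat G_{\ge n}$, then $g^j\in\mathfrak t^{jn-c}$ for all large $j$, so $g\in\cl{\mathfrak t^n}$ by the valuative criterion. If the lowest term of $g$ has degree less than $n$, an equation of integral dependence of $g$ over $\mathfrak t^n$ would make that term nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mac}]
We may assume that $A$ is complete and that $I=Q=(x_1,\dots,x_d)$ is a parameter ideal. Suppose that $A$ contains a field. By Proposition \ref{dict}, $\cl G$ is a graded submodule of rank $e$ of $B^e$. Its initial module for a monomial order has the form $\fa_1\oplus\dots\oplus\fa_e$ and has the same Hilbert function. Comparing ranks shows that no $\fa_i$ is zero, and degree zero shows that exactly $\ell(A/\cl Q)$ of them equal $B$.

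In general, let $\cl v(a)=\lim_{j}\operatorname{ord}_Q(a^j)/j$. By Rees's valuation theorem \cite[Chapter 10]{HS}, $\cl v$ is the minimum of finitely many normalized discrete valuations, and $\cl{Q^n}=\{a\mid\cl v(a)\ge n\}$. Choose $N$ so that its finite values lie in $\frac1N\mathbb Z$, and put
$$\mathcal S=\bigoplus_{j\in\mathbb Z}\{a\in A\mid\cl v(a)\ge j/N\}\,u^{-j},\qquad G=\mathcal S/u\mathcal S.$$
We give the $j$-th piece of $G$ degree $j/N$. The ring $\mathcal S$ is integral over the reduced excellent ring $A[u,Qu^{-N}]$ and lies in $A[u,u^{-1}]$, so it is module-finite over it. Thus $G_0=k$, and $G$ is module-finite over the subalgebra generated by the images $T_i$ of $x_iu^{-N}$. Since $\cl v(a^j)=j\,\cl v(a)$, the ring $G$ is reduced.

Modulo any minimal prime of $\mathcal S$, the graded maximal ideal has height $d+1$ by the dimension formula. As $\mathcal S$ is catenary and $u$ is a nonzerodivisor, $G$ is equidimensional of dimension $d$. So $\widehat G$ is reduced, is equidimensional, and contains a field. By Lemma \ref{graded}, its parameter ideal $(T_1,\dots,T_d)$ has the same normal Hilbert function as $Q$, and hence the same multiplicity. The first case applies.

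For the converse, let $\fa_1=B$ and let $\fa_2,\dots,\fa_e$ be nonzero proper monomial ideals. Let $(P,\n)$ be the completion of $B$, and put
$$A=P\cdot(1,\dots,1)+(0\oplus\fa_2P\oplus\dots\oplus\fa_eP)\subseteq P^e.$$
This subring of $P^e$ is complete, reduced, equidimensional, and local, with $\m P^e=\n P^e$. Since $P^e$ is integral over $A$,
$$\cl{\m^n}=\n^nP^e\cap A\cong\n^n\oplus\bigoplus_{i\ge2}(\fa_iP\cap\n^n),$$
which gives the desired function.
\end{proof}

\section{A universal bound for $\Lambda(I)$}

Under condition $(S_2)$, the free module which contains $A$ also produces a large free module inside $A$. This is what bounds $e_1(Q)$ from below.

\begin{prop}\label{chern}
In Setting \ref{set}, assume that $A$ satisfies $(S_2)$, and put $\mu=e-\ell(A/\cl Q)$. Then $-e_1(Q)\le(\mu-1)\,\eb_1(Q)$.
\end{prop}

\begin{proof}
For a finitely generated torsion $P$-module $M$, put
$$e'(M)=\lim_{n\to\infty}(d-1)!\,\ell(M/\n^{n+1}M)/n^{d-1}.$$
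This is additive on exact sequences. By Proposition \ref{dict} we have $e'(C)=\eb_1(Q)=e'(P/(\Delta))$, where $\Delta F\subseteq A$.

The image of $A$ in $F/\n F$ is $A/\cl Q$, which has dimension $e-\mu$. So $F$ has a basis $f_1,\dots,f_e$ with $f_i\in A$ for $i>\mu$. The elements
$$\Delta f_1,\dots,\Delta f_\mu,\ f_{\mu+1},\dots,f_e$$
form a basis of a free module $F'\subseteq A$, and $F/F'\cong(P/(\Delta))^\mu$. For $M=A/F'$ we obtain
$$e'(M)=e'(F/F')-e'(C)=(\mu-1)\,\eb_1(Q).$$
Finally, the exact sequence $F'/\n^{n+1}F'\to A/Q^{n+1}\to M/\n^{n+1}M\to0$ gives
$$\ell(A/Q^{n+1})\le e\binom{n+d}{d}+\ell(M/\n^{n+1}M),$$
whence $-e_1(Q)\le e'(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
A complete local ring satisfying $(S_2)$ is equidimensional, so the reduction at the beginning of Section 3 applies. We work in Setting \ref{set}, with $Q$ a minimal reduction of $J$.

The inclusions $Q^n\subseteq J^n\subseteq\cl{I^n}=\cl{Q^n}$ give $e_1(Q)\le e_1(J)\le\eb_1(I)$, and Proposition \ref{chern} yields the inequalities in (1). If $A$ is not Cohen-Macaulay, then $e_1(Q)<0$ for every parameter ideal $Q$, because $A$ is unmixed \cite[Theorem 2.1]{G1}. Since $\mu-1\le e_0(I)-2$, the bound for $\sharp\Lambda(I)$ follows.

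The difference in (2) equals $\ell(C/\n^{n+1}C)$, and $C$ is a quotient of $(P/(\Delta))^\mu$. Since $\Delta$ has order $\eb_1(I)$, the length of $P/((\Delta)+\n^{n+1})$ is the number of monomials in $d$ variables whose degree lies in the interval $(n-\eb_1(I),n]$. This number is at most $\eb_1(I)\binom{n+d-1}{d-1}$.
\end{proof}

\section{Finiteness of Hilbert functions}

We use the following special case of a theorem of Dung and Hoa, in which $\reg$ denotes Castelnuovo--Mumford regularity.

\begin{fact}[{\cite[Theorem 1.12]{DH}}]\label{dh}
Let $(P,\n)$ be a Noetherian local ring with infinite residue field, and let $M$ be a finitely generated module of dimension $s\ge1$ and depth $t'$. If $|e_j(M)|\le\xi$ for $0\le j\le s-t'$, then
$$\reg\gr_\n(M)\le(\xi+1)^{2(s-t'+1)s!}-2.$$
\end{fact}

\begin{proof}[Proof of Theorem \ref{fin}]
We may work in Setting \ref{set}, with $k$ infinite and $Q$ a minimal reduction of $I$. Note that $e\le\xi$.

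(1) We first check that $\reg\cl G\le m-1$. This is clear if $C=0$. Otherwise put $s=\dim C$ and $t'=\depth C\ge t-1$. For $j\le s-t'$ we have $d-s+j\le d-t+1$, so $|e_j(C)|\le\xi$ by Proposition \ref{dict} (3). If $s=0$, this says that $\ell(C)\le\xi$. If $s\ge1$, Fact \ref{dh} applies, and $(s-t'+1)s!\le d!$. In both cases $\reg\gr_\n(C)\le m-2$, and Proposition \ref{dict} (1) gives the assertion.

It follows that $\cl{Q^{n+1}}=Q\,\cl{Q^n}+\cl{Q^{n+2}}$ for all $n\ge m$. By iteration, $\cl{Q^{n+1}}\subseteq Q\,\cl{Q^n}+(\n^jF\cap A)$ for every $j$. Krull's intersection theorem, applied in $F/Q\,\cl{Q^n}$, yields
\begin{equation}\label{red}
\cl{Q^{n+1}}=Q\,\cl{Q^n}\quad\text{for all } n\ge m.
\end{equation}
This proves (1).

(2) By \eqref{red} we have $\cl{Q^{m+1}}\subseteq Q$. Hence $\ell(A/Q)\le h$, where $h=\xi\binom{m+d}{d}$, and $\m$ is generated by at most $d+h-1$ elements.

(3) The function $\ell(A/\cl{Q^{n+1}})$ agrees with a polynomial of degree $d$ for $n\ge m$. It is thus determined by its values for $n\le m+d$, which lie between $0$ and $\xi\binom{n+d}{d}$. So there are finitely many normal Hilbert functions.

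Next we bound the reduction number of $I$. Write $I=Q+(y_1,\dots,y_h)$. Multiply together the minimal polynomials of $y_i$ in the domains $A/\p$, where $\p$ runs over the minimal primes. By \eqref{closure}, we obtain a monic equation for $y_i$ of degree at most $e$ whose $j$-th coefficient lies in $\n^j$. Hence $y_i^e\in QI^{e-1}$, and so $I^{r+1}=QI^r$ for $r=h(\xi-1)$.

Now put
$$\Gamma=\bigoplus_{n\ge0}(X_1,\dots,X_d)^n/(X_1,\dots,X_d)^{n+m},$$
where the ideals are taken in $\mathbb Z[X_1,\dots,X_d]$. This is a finitely generated graded $\mathbb Z$-algebra whose pieces are free of finite rank. We have
$$E:=\bigoplus_{n\ge0}\n^nF/\n^{n+m}F=(\Gamma\otimes_{\mathbb Z}k)^e.$$
Since $I^n\subseteq\n^nF$, the images $U_n$ of the ideals $I^n$ form a graded submodule $U$ of $E$, generated in degrees at most $r$. By \eqref{red},
$$\n^{n+m}F\cap A=\cl{Q^{n+m}}\subseteq Q^n\subseteq I^n,$$
and therefore
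$$\ell(A/I^n)=\ell(A/\cl{Q^{n+m}})-\dim_kU_n.$$

It remains to see that there are finitely many Hilbert functions of such submodules $U$, as $k$ ranges over all fields and $e\le\xi$. Fix $e$. Each $U$ is generated by $\operatorname{rank}_{\mathbb Z}\Gamma_n^e$ elements in each degree $n\le r$. Taking indeterminates $\mathbf z$ for their coordinates, we obtain a single finitely generated graded $\Gamma[\mathbf z]$-module of which every $E/U$ is the fibre at a homomorphism $\mathbb Z[\mathbf z]\to k$. By generic freeness and Noetherian induction on $\operatorname{Spec}\mathbb Z[\mathbf z]$, these fibres have only finitely many Hilbert functions.
\end{proof}

\section{Examples and counterexamples}

In this section $k$ is an algebraically closed field of characteristic different from $2$. We first examine the hypotheses of Theorems \ref{var} and \ref{fin}.

\begin{ex}
Let $P=k[[x_1,\dots,x_d]]$ and $\fa=(x_1,\dots,x_h)^c$, where $1\le h\le d$ and $c\ge1$. Put $A=\{(p,q)\in P^2\mid p-q\in\fa\}$ and $Q=\n A$. Then $A$ is reduced and equidimensional, and the following hold.
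\begin{enumerate}
\item $\depth A=d-h+1$, $e_0(Q)=2$, $\eb_i(Q)=0$ for $0<i<h$, and $|\eb_h(Q)|=\binom{c+h-1}{h}$. So the coefficient $\eb_{d-t+1}(I)$ cannot be omitted in Theorem \ref{fin}.
\item If $h=d\ge2$, then $\eb_1(Q)=0$ and $e_1(Q)=-c$. So Theorem \ref{var} fails without $(S_2)$.
\end{enumerate}
\end{ex}

\begin{proof}
As in the proof of Theorem \ref{mac}, we can take $F=P^2$. Then $C=P/\fa$ and $A\cong P\oplus\fa$, and (1) follows from Proposition \ref{dict}. For (2), note that $\ell(\n^c/\n^{n+1+c})$ differs from $\binom{n+c+d}{d}$ by a constant.
\end{proof}

The next example shows that the lower bound in Theorem \ref{var} has the right order of magnitude, even for normal isolated singularities.

\begin{ex}
Let $d\ge3$ and let $f:Y\to\mathbb P^1$ be a double covering by a smooth curve of genus $g\ge1$. Let $A$ be the completion of the section ring $G$ of $Y\times\mathbb P^{d-2}$ with respect to $f^*\mathcal O(1)\boxtimes\mathcal O(1)$. Then $A$ is a normal isolated singularity of dimension $d$, and $\m$ has a minimal reduction $Q$ with
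$$e_0(Q)=2(d-1),\qquad \eb_1(Q)=g+2d-3,\qquad -e_1(Q)\ge(d-2)g.$$
Theorem \ref{var} gives $-e_1(Q)\le2(d-2)(g+2d-3)$. As $g\to\infty$, the two estimates differ by a factor tending to $2$.
\end{ex}

\begin{proof}
We have $f_*\mathcal O_Y=\mathcal O\oplus\mathcal O(-g-1)$. Hence $G=S\oplus D$, where $S$ is the Segre ring of $\mathbb P^1\times\mathbb P^{d-2}$, the $S$-module $D$ begins in degree $g+1$, and
$$\dim_kS_j=(j+1)\binom{j+d-2}{d-2},\qquad \dim_kD_{g+1+j}=(j+1)\binom{j+g+d-1}{d-2}$$
for $j\ge0$. Let $Q$ be generated by a linear system of parameters of $S$. By Lemma \ref{graded}, $\cl Q=\m$ and $\cl{Q^j}/\cl{Q^{j+1}}\cong G_j$. For $j\ge g$,
$$\dim_kG_j=2(d-1)\binom{j+d-1}{d-1}-(g+2d-3)\binom{j+d-2}{d-2},$$
which gives $e_0(Q)$ and $\eb_1(Q)$.

Since $S$ is Cohen-Macaulay, $\ell(S/Q^{n+1}S)=(d-1)\binom{n+d}{d}$. By degree reasons, $\ell(D/Q^{n+1}D)\ge\sum_{j=0}^n\dim_kD_{g+1+j}$. The last inequality in the statement now follows from
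$$\dim_kD_{g+1+j}=(d-1)\binom{j+d-1}{d-1}+(d-2)g\binom{j+d-2}{d-2}+O(j^{d-3}).$$
\end{proof}

The counterexamples of \cite{G2} have depth one. We close by noting that $e_1(Q)$ still varies under the hypotheses of Theorem \ref{var}.

\begin{ex}
Let $P=k[[x,y,z]]$ and
$$A=\{(p,q,r)\in P^3\mid p-q\in(x^2),\ q-r\in(y^2),\ r-p\in(z^2)\}.$$
Then $A$ is a reduced local ring satisfying $(S_2)$, and $\sharp\Lambda(Q)>1$ for $Q=(x^2,y^2,z^2)A$.
\end{ex}

\begin{proof}
As a $P$-module, $A$ is the direct sum of $P$ and the module of syzygies of $x^2,y^2,z^2$. So $A$ satisfies $(S_2)$, and its only nonzero local cohomology module below the top is $\mathrm H^2_\m(A)\cong P/(x^2,y^2,z^2)$. In this situation an $\m$-primary ideal is standard if and only if it annihilates $\mathrm H^2_\m(A)$ \cite[Corollary 3.7]{T}. Thus $Q$ is standard, whereas $\cl Q$, which contains $xy$, is not. By \cite[Theorem 1.3]{G2}, this implies that $\cl Q$ has a minimal reduction $Q'$ with $e_1(Q')>e_1(Q)$.
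\end{proof}

\begin{thebibliography}{99}

\bibitem{An} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem{DH} L. X. Dung and L. T. Hoa, \emph{Dependence of Hilbert coefficients}, Manuscripta Math. \textbf{149} (2016), 235--249; corrected version, arXiv:1706.08669.

\bibitem{F} J. P. Fillmore, \emph{On the coefficients of the Hilbert--Samuel polynomial}, Math. Z. \textbf{97} (1967), 212--228.

\bibitem{G1} L. Ghezzi, S. Goto, J. Hong, K. Ozeki, T. T. Phuong, and W. V. Vasconcelos, \emph{Cohen--Macaulayness versus the vanishing of the first Hilbert coefficient of parameter ideals}, J. London Math. Soc. \textbf{81} (2010), 679--695.

\bibitem{G2} L. Ghezzi, S. Goto, J. Hong, K. Ozeki, T. T. Phuong, and W. V. Vasconcelos, \emph{Variation of the first Hilbert coefficients of parameters with a common integral closure}, arXiv:1106.3140.

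\bibitem{Go} S. Goto, \emph{Integral closedness of complete-intersection ideals}, J. Algebra \textbf{108} (1987), 151--160.

\bibitem{GHM} S. Goto, J. Hong, and M. Mandal, \emph{The positivity of the first coefficients of normal Hilbert polynomials}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2399--2406.

\bibitem{HH} M. Hochster and C. Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. \textbf{135} (1992), 53--89.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{I} S. Itoh, \emph{Coefficients of normal Hilbert polynomials}, J. Algebra \textbf{150} (1992), 101--117.

\bibitem{KM} J. Koll\'ar and T. Matsusaka, \emph{Riemann--Roch type inequalities}, Amer. J. Math. \textbf{105} (1983), 229--252.

\bibitem{L} R. Lazarsfeld, \emph{A Barth-type theorem for branched coverings of projective space}, Math. Ann. \textbf{249} (1980), 153--162.

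\bibitem{MQ} L. Ma and P. H. Quy, \emph{Vanishing and non-negativity of the first normal Hilbert coefficient}, arXiv:2301.13084.

\bibitem{PUVV} C. Polini, B. Ulrich, W. V. Vasconcelos, and R. Villarreal, \emph{Indices of normalization of ideals}, arXiv:1006.4560.

\bibitem{ST} V. Srinivas and V. Trivedi, \emph{On the Hilbert function of a Cohen--Macaulay local ring}, J. Algebraic Geom. \textbf{6} (1997), 733--751.

\bibitem{T} N. V. Trung, \emph{Toward a theory of generalized Cohen--Macaulay modules}, Nagoya Math. J. \textbf{102} (1986), 1--49.

\bibitem{V} W. V. Vasconcelos, \emph{The Chern coefficients of local rings}, Michigan Math. J. \textbf{57} (2008), 725--743.

\end{thebibliography}

\end{document}
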